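# An orbit category for $m$-clusters and multi-clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thomas proved that the orbit category $\mathcal D^b/\tau^{-1}[m]$ encodes the $m$-clusters of Fomin and Reading. We extend this to $\mathcal D^b/\tau^{-k}[m]$, for all $k,m\ge1$ and all crystallographic root systems. The vanishing of Ext groups is replaced by the nilpotency of an Ext bimodule, whose nilpotency index we identify with a Garside length. The resulting tilting sets correspond to a common generalization of $m$-clusters and of the multi-clusters of Ceballos, Labbé and Stump.

---

Let $\Phi$ be an irreducible crystallographic root system of rank $n$. The clusters of Fomin and Zelevinsky [FZ] have been generalized in two directions. The *$m$-clusters* of Fomin and Reading [FR] use $m$ copies of the positive roots, and in type $A$ they are dissections of a polygon into $(m+2)$-gons. The *multi-clusters* of Ceballos, Labbé and Stump [CLS] use $k$ copies of the negative simple roots, and in type $A$ they are $k$-triangulations. Both families can be described by subwords [CLS, STW], and this description allows the two parameters to be used together. We call the resulting sets *$(k,m)$-clusters*.

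Let $\mathcal D$ be the bounded derived category of a hereditary algebra of type $\Phi$. For simply laced $\Phi$, Thomas [T] matched the $m$-clusters with the maximal sets of indecomposables of $\mathcal D/\tau^{-1}[m]$ on which $\operatorname{Ext}^1,\dots,\operatorname{Ext}^m$ vanish. He showed that these sets have $n$ elements, and that an almost complete one has $m+1$ complements. Our aim is to extend these results to
$$\mathcal C_{k,m}=\mathcal D/\tau^{-k}[m].$$

We first need a replacement for the vanishing of Ext. Let $F$ be a finite set of indecomposables of $\mathcal D$. Let $R$ be the dg endomorphism algebra of their direct sum, let $E\subseteq R$ be its truncation to degrees $\le0$, and let $M$ be the linear dual of the $E$-bimodule $R/E$. The *index* $\iota(F)$ is the least $l$ for which
$$M\otimes^{\mathbf L}_E\cdots\otimes^{\mathbf L}_E M\qquad(l\text{ factors})$$
is acyclic. Thus $\iota(F)\le1$ exactly when $\operatorname{Ext}^i(X,Y)=0$ for all $X,Y\in F$ and $i>0$.

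We call $F$ *$k$-presilting* if $\iota(F)\le k$, and *$k$-silting* if it is maximal under inclusion with this property. Each slice of $\mathcal D$ determines a fundamental domain for $\tau^{-k}[m]$, which we call a *window*. A set of indecomposables of $\mathcal C_{k,m}$ is *rigid* if its lift to every window is $k$-presilting, and *tilting* if its lift to every window is $k$-silting. We define a bijection $V$ from the ground set of the $(k,m)$-clusters to $\operatorname{ind}\mathcal C_{k,m}$, and prove:

**Theorem 1.** *For all $k,m\ge1$, a set is a $(k,m)$-cluster if and only if its image under $V$ is a tilting set of $\mathcal C_{k,m}$.*

**Theorem 2.** *A rigid set has at most $kn$ elements. It has exactly $kn$ elements if and only if it is tilting.*

A *complement* of a set of $kn-1$ indecomposables is an indecomposable whose addition makes it tilting.

**Theorem 3.** *A set of $kn-1$ indecomposables of $\mathcal C_{k,m}$ has at most $m+1$ complements. If it is rigid, it has exactly $m+1$.*

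All three rest on Theorem 4 below, which computes $\iota(F)$ for every $F$ as a length in Bessis's dual braid monoid [B]. For $k=1$ they give the three theorems of [T], by Propositions 2 and 3.

For $k\ge2$, a subset of a rigid set need not be rigid. Example 1 shows that this is unavoidable: no notion of rigidity closed under subsets can satisfy both Theorem 1 and Theorem 3. Example 2 shows that Theorem 3 fails if only one window is tested. We leave open whether every rigid set is contained in a tilting set when $k\ge2$. We prove this only in the cases covered by Proposition 3.

Earlier extensions of [T] keep $k=1$. Zhu [Z] removed the simply laced hypothesis. Wrålsen [W] and Zhou and Zhu [ZZ] counted summands and complements in infinite type, which we do not treat. Buan, Reiten and Thomas [BRT] described $m$-clusters by silting objects in a fundamental domain. For $m=1$, [CLS] relates the ground set to the Auslander–Reiten quiver, and its Open Problem 9.4 asks for a description of the multi-cluster complex within the repetition quiver.

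Our Lemma 7 lifts to the braid group a calculation with reflections from [IS] and [CLS]. The mutation of directed subcategories follows an idea of Seidel [S]. The closest precedent for Theorem 4 is the work of Licata and Queffelec [LQ], who read the dual Garside structure in simply laced type from a grading on complexes over the zigzag algebra.

## $(k,m)$-Clusters

Let $W$ be the Weyl group of $\Phi$ and $h$ its Coxeter number. Let $B$ be the Artin group, with generators $\sigma_1,\dots,\sigma_n$. We write $\bar x$ for the image of $x\in B$ in $W$. The *degree* is the homomorphism $B\to\mathbb Z$ sending each $\sigma_i$ to $1$.

Fix a bipartition of the Dynkin diagram, and let $c_+$ and $c_-$ be the products of the generators in its two parts. Put $c=c_+c_-$. The alternating product $\Delta=c_+c_-c_+\cdots$ with $h$ factors is the positive lift of the longest element of $W$. Consider the word
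$$Q_{k,m}=c_+c_-c_+\cdots\qquad(mh+2k\text{ factors}).$$
It has $m|\Phi^+|+kn$ letters. A *$(k,m)$-cluster* is a set of positions in $Q_{k,m}$ whose deletion leaves a word for $\Delta^m$ in $B$.

For $m=1$ this is the definition of a facet of the multi-cluster complex [CLS]. For $k=1$ it is the subword model of the $m$-clusters of Fomin and Reading [STW, Chapter 5].

We will need to count wall crossings. Let $\Lambda$ be the free abelian group on the reflections of $W$, with $W$ acting by conjugation. The assignment $\sigma_i\mapsto([\bar\sigma_i],\bar\sigma_i)$ respects the braid relations, so it defines a homomorphism $x\mapsto(\eta(x),\bar x)$ from $B$ to $\Lambda\rtimes W$. Thus $\eta(xy)=\eta(x)+\bar x\,\eta(y)$. Every reflection has coefficient $1$ in $\eta(\Delta)$, and hence coefficient $m$ in $\eta(\Delta^m)$.

**Lemma 1.** *Let $\mathcal R$ be a set of reflections closed under conjugation by its own elements. Let $v\in B$ be a product of $d$ conjugates of generators, each with image in $\mathcal R$. Then the coefficients of the elements of $\mathcal R$ in $\eta(v\Delta^m)$ sum to $d+m|\mathcal R|$.*

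*Proof.* If $x=u\sigma_iu^{-1}$ has image $t\in\mathcal R$, then $\eta(x)=[t]+\eta(u)-t\,\eta(u)$. The sum of the coefficients on $\mathcal R$ is invariant under $t$, so its value on $\eta(x)$ is $1$. Now apply the product rule for $\eta$. ∎

## Derived Category

Let $H$ be a finite dimensional hereditary algebra of type $\Phi$ over a field $K$, with indecomposable projectives $P_1,\dots,P_n$. We take the bipartite orientation in which $P_i$ is simple exactly when $\sigma_i$ occurs in $c_+$. Put $\mathcal D=\mathcal D^b(\operatorname{mod}H)$, and write $\operatorname{Hom}^*(X,Y)=\bigoplus_i\operatorname{Hom}(X,Y[i])$.

We recall the standard description of $\mathcal D$ [DR, H]. Each indecomposable is uniquely of the form $X=\tau^{-j}P_i$. We put $\sigma(X)=\sigma_i$, and place $X$ in *column* $2j$ or $2j+1$ according as $\sigma_i$ occurs in $c_+$ or in $c_-$. Then:

- Every indecomposable $X$ is exceptional: $\operatorname{Hom}^*(X,X)$ is a division ring in degree $0$.
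- A nonzero non-isomorphism between indecomposables increases the column. Objects in consecutive columns and adjacent $\tau$-orbits are joined by such a morphism.
- The modules fill columns $0,\dots,h-1$. The shift raises the column by $h$, and $\sigma(X[1])=\Delta^{-1}\sigma(X)\Delta$.

Let $\le$ be the partial order on $\operatorname{ind}\mathcal D$ generated by $X\le Y$ when $\operatorname{Hom}(X,Y)\ne0$, and by $\tau X<X$. Serre duality gives $X\le\tau X[1]<X[1]$. It also shows that if $\operatorname{Hom}(X,Y[i])\ne0$, then
$$X\le Y\quad\text{when } i\le0,\qquad\qquad Y\le Y[i-1]\le\tau X<X\quad\text{when } i>0. \tag{1}$$
To list a set *in increasing order* will mean to choose a linear extension of $\le$. Objects in equal or adjacent $\tau$-orbits are comparable, so incomparable objects have commuting letters $\sigma(X)$.

A *cut* is a nonempty proper subset of $\operatorname{ind}\mathcal D$ that is closed downwards. Any two cuts differ by finitely many objects. Let $I_0$ be the cut formed by the negative columns. Define $p(I)\in B$ for every cut by
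$$p(I_0)=1,\qquad p(I\cup\{X\})=p(I)\,\sigma(X)\quad\text{for $X$ minimal outside $I$}.$$
For such $I$ and $X$, put
$$T_X=p(I)\,\sigma(X)\,p(I)^{-1}=p(I\cup\{X\})\,p(I)^{-1}.$$
Because incomparable objects have commuting letters, $p$ is well defined and $T_X$ does not depend on $I$. For the same reason, $T_X$ and $T_Y$ commute if $X$ and $Y$ are incomparable. By the theory of reflection functors, the image $t_X$ of $T_X$ in $W$ is the reflection in the class of $X$.

**Lemma 2.** *We have $p(\tau^{-1}I)=c\,p(I)$ and $p(I[1])=p(I)\Delta$. Consequently $T_{\tau^{-1}X}=cT_Xc^{-1}$ and $T_{X[1]}=T_X$.*

*Proof.* Both formulas for $p$ hold for $I_0$. They persist when an object is added or removed, since $\sigma(\tau^{-1}X)=\sigma(X)$ and $\Delta\,\sigma(X[1])=\sigma(X)\Delta$. ∎

For any sequence of indecomposables, define its *braid* to be
$$b(X_1,\dots,X_r)=T_{X_r}\cdots T_{X_1}.$$
The braid $b(F)$ of a finite set is obtained by listing $F$ in increasing order. For example, $b(\{P_1,\dots,P_n\})=c$.

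## The dual braid monoid

A sequence $(X_1,\dots,X_r)$ of indecomposables is *exceptional* if $\operatorname{Hom}^*(X_j,X_i)=0$ for $j>i$. The *mutations* of an exceptional pair $(X,Y)$ are the exceptional pairs $(Y',X)$ and $(Y,X')$ generating the same thick subcategory. They are unique up to shifts. We quote three results.

**(e1)** [CB, R] Let $\mathcal W$ be the thick subcategory generated by an exceptional sequence of length $r$. It is equivalent to the derived category of a representation-finite hereditary algebra of rank $r$, and the classes of its indecomposables form a root subsystem of $\Phi$. Every exceptional sequence in $\mathcal W$ can be extended, at either end, to one of length $r$. Those of length $r$ generate $\mathcal W$, and they are related by shifts and mutations of adjacent pairs.

**(e2)** [IS, HK] A sequence $(X_1,\dots,X_n)$ is exceptional if and only if $t_{X_n}\cdots t_{X_1}=\bar c$.

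**(e3)** [B] The elements $c^j\sigma_ic^{-j}$, called *atoms*, map bijectively to the reflections of $W$. They generate a submonoid $B^*$ of $B$, presented by the relations $TT'=T'T''$ between atoms for which $\bar T\bar T'=\bar T'\bar T''$ and $\bar T,\bar T'$ are consecutive in a factorization of $\bar c$ into $n$ reflections. The divisors of $c$ in $B^*$ are called *simple*. Any two simple elements have a least common right multiple in $B^*$, and it is simple.

We have $T_{P_i}=\sigma_i$ or $T_{P_i}=c\sigma_ic^{-1}$, according to the part containing $i$. So by Lemma 2 the atoms are exactly the elements $T_X$.

A *move* on an arbitrary sequence of indecomposables either shifts one term or mutates two adjacent terms that form an exceptional pair.

**Lemma 3.** *Two sequences have the same braid if and only if they are related by moves. The braid of a sequence is simple if and only if the sequence is exceptional.*

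*Proof.* The atom $T_X$ determines $X$ up to shift. By (e1) and (e2), the relations in (e3) are exactly the equalities $T_YT_X=T_XT_{Y'}$, where $(Y',X)$ is a mutation of the exceptional pair $(X,Y)$. This proves the first statement. It follows from (e1) that the sequences with braid $c$ are the exceptional sequences of length $n$. Their initial and final segments are all the exceptional sequences. ∎

The *Garside length* $\lambda(b)$ of $b\in B^*$ is the least number of simple elements with product $b$.

**Lemma 4.** *Let $b\in B^*$ have degree $r$, with $\lambda(b)\le k$. Then $r\le kn$, with equality if and only if $b=c^k$. If $r<kn$, then $\lambda(bT)\le k$ for some atom $T$.*

*Proof.* Write $b=w_k\cdots w_1$ with each $w_j$ simple, possibly trivial. A simple element has degree at most $n$, with equality only for $c$. This proves the first assertion.

Conjugation by $c$ permutes the simple elements, so the factors equal to $c$ can be moved to the left. If $r<kn$, we may therefore assume $w_1\ne c$. By (e1), $w_1T$ is then simple for some atom $T$. ∎

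## The index

**Theorem 4.** *For every finite set $F\subset\operatorname{ind}\mathcal D$, we have $\iota(F)=\lambda(b(F))$.*

Represent each object of $F$ by a bounded complex of finitely generated projectives, and let $U$ be the direct sum of these complexes. Then $R$ is the endomorphism complex of $U$. Its subalgebra $E$ consists of the negative degree part together with the cocycles of degree $0$. In particular $E$ contains the projection $e_X$ onto each summand $X$.

Let $\mathcal T$ be the derived category of perfect right dg $E$-modules. We use two triangle functors on it:
$$\rho=-\otimes^{\mathbf L}_EU,\qquad \mu=-\otimes^{\mathbf L}_EM.$$
The functor $\rho$ takes values in $\mathcal D$, and $\rho(e_XE)=X$.

Call a sequence $(Z_1,\dots,Z_r)$ in $\mathcal T$ *good* if it is an exceptional sequence generating $\mathcal T$, and
$$\rho:\operatorname{Hom}^*(Z_i,Z_j)\longrightarrow\operatorname{Hom}^*(\rho Z_i,\rho Z_j)$$
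is bijective for all $i\le j$.

**Lemma 5.** *Every sequence of indecomposables with braid $b(F)$ is the image under $\rho$ of a good sequence.*

*Proof.* The space $\operatorname{Hom}^*(e_XE,e_YE)$ is the part of $\operatorname{Hom}^*(X,Y)$ in degrees $\le0$. List $F$ in increasing order. By (1), this part is everything if $X$ weakly precedes $Y$ in the list, and is zero otherwise. So the objects $e_XE$ form a good sequence.

By Lemma 3, it remains to lift each move. Shifts lift trivially. Suppose $(Z_1,\dots,Z_r)$ is good and $(\rho Z_i,\rho Z_{i+1})$ is an exceptional pair. Then $\rho$ is also bijective on $\operatorname{Hom}^*(Z_{i+1},Z_i)$, since both sides vanish. Hence $\rho$ is fully faithful on the thick subcategory generated by $Z_i$ and $Z_{i+1}$. Either mutation therefore lifts to an exceptional pair generating that subcategory.

The new sequence is good, because both the vanishing of $\operatorname{Hom}^*$ and the bijectivity of $\rho$ on $\operatorname{Hom}^*$ are preserved by shifts, cones and summands in each variable. ∎

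**Lemma 6.** *The functor $\mu$ takes $\mathcal T$ to itself. For $Z,Z'\in\mathcal T$, we have $\operatorname{Hom}^*(Z',\mu Z)=0$ if and only if $\rho$ is bijective on $\operatorname{Hom}^*(Z,Z')$.*

*Proof.* The module $\mu Z$ has finite dimensional total cohomology, and $\mathcal T$ is generated by an exceptional sequence. Taking cones of evaluation maps from the terms of this sequence, last term first, gives a triangle $A\to\mu Z\to A'\to A[1]$ with $A\in\mathcal T$ and $\operatorname{Hom}^*(\mathcal T,A')=0$. Since $E\in\mathcal T$, we get $A'=0$.

Put $Z^\vee=\mathbf R\operatorname{Hom}_E(Z,E)$. Apply $Z'\otimes^{\mathbf L}_E-\otimes^{\mathbf L}_EZ^\vee$ to $E\to R\to R/E$. As $Z$ and $Z'$ are perfect, the result is a triangle
$$\mathbf R\operatorname{Hom}_E(Z,Z')\xrightarrow{\ \rho\ }\mathbf R\operatorname{Hom}_H(\rho Z,\rho Z')\longrightarrow Z'\otimes^{\mathbf L}_E(R/E)\otimes^{\mathbf L}_EZ^\vee\longrightarrow .$$
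By adjunction, the $K$-dual of the third term is $\mathbf R\operatorname{Hom}_E(Z',Z\otimes^{\mathbf L}_EM)$. ∎

*Proof of Theorem 4.* We may assume $F\neq\emptyset$. Let $l=\lambda(b(F))$. Some sequence with braid $b(F)$ is a concatenation of $l$ exceptional sequences, which we call blocks. Choose one whose list of block sizes is lexicographically largest. No block is empty, by the minimality of $l$. Let $\mathcal W_j$ be the thick subcategory generated by the $j$th block. We claim that
$$\operatorname{Hom}^*(Y,\mathcal W_{j-1})\ne0\qquad\text{for } j\ge2\text{ and }0\ne Y\in\mathcal W_j. \tag{2}$$
If not, there is an indecomposable counterexample $Y$. By (e1), moves within the $j$th block make $Y$ its first term. Then $Y$ can be transferred to the end of the preceding block, contradicting our choice.

Lift the sequence to a good sequence by Lemma 5. Let $\mathcal T_j$ be generated by its $j$th block, and $\mathcal T_{\le j}$ by its first $j$ blocks. The $\mathcal T_j$ form a semiorthogonal decomposition, so
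$$\mathcal T_{\le j}=\{Z\in\mathcal T:\operatorname{Hom}^*(\mathcal T_i,Z)=0\text{ for all }i>j\}.$$
Since the blocks are exceptional in $\mathcal D$, the functor $\rho$ restricts to equivalences $\mathcal T_j\to\mathcal W_j$. It is therefore bijective on $\operatorname{Hom}^*(Z,Z')$ whenever $Z\in\mathcal T_{\le j}$ and $Z'\in\mathcal T_i$ with $i\ge j$. Lemma 6 gives
$$\mu(\mathcal T_{\le j})\subseteq\mathcal T_{\le j-1}.$$
In particular $\mu^l=0$.

Now let $j\ge2$, and let $Z$ lie in $\mathcal T_{\le j}$ but not in $\mathcal T_{\le j-1}$. There is a triangle $A\to Z\to A'\to A[1]$ with $0\ne A\in\mathcal T_j$ and $A'\in\mathcal T_{\le j-1}$. By (2), some $Z'\in\mathcal T_{j-1}$ satisfies $\operatorname{Hom}^*(\rho A,\rho Z')\ne0$. On the other hand $\operatorname{Hom}^*(A,Z')=0$. By Lemma 6, $\operatorname{Hom}^*(Z',\mu A)\ne0$, so $\mu A\notin\mathcal T_{\le j-2}$. Since $\mu A'\in\mathcal T_{\le j-2}$, we conclude that $\mu Z\notin\mathcal T_{\le j-2}$.

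Starting from a nonzero object of $\mathcal T_l$ and iterating, we find $\mu^{l-1}\ne0$. Finally, the $i$th derived tensor power of $M$ is $\mu^iE$, which vanishes exactly when $\mu^i$ vanishes on $\mathcal T$. ∎

**Proposition 1.** *A $k$-presilting set has at most $kn$ elements. For a finite set $F$, the following are equivalent:*

1. *$F$ is $k$-silting;*
2. *$F$ is $k$-presilting and has $kn$ elements;*
3. *$b(F)=c^k$.*

*Proof.* The degree of $b(F)$ is $|F|$. So Theorem 4 and Lemma 4 give the bound and the equivalence of the last two conditions. The bound shows that the second condition implies the first.

Suppose $F$ is $k$-presilting with fewer than $kn$ elements. By Lemma 4, $\lambda(b(F)T_Y)\le k$ for some $Y$. Shifting $Y$ does not change $T_Y$, so we may assume $Y<X$ for all $X\in F$. Then $b(F\cup\{Y\})=b(F)T_Y$, and $F\cup\{Y\}$ is $k$-presilting by Theorem 4. ∎

## $(k,m)$-Cluster Category

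Put $G=\tau^{-k}[m]$ and $\mathcal C_{k,m}=\mathcal D/G$. This category is triangulated [K], and its indecomposables are the $G$-orbits in $\operatorname{ind}\mathcal D$ [BM+]. We regard a set of indecomposables of $\mathcal C_{k,m}$ as a $G$-stable subset $\mathcal F$ of $\operatorname{ind}\mathcal D$.

The *window* of a cut $I$ is $GI\setminus I$. It contains one object from each orbit. The lift of $\mathcal F$ to this window is
$$F_I=\mathcal F\cap(GI\setminus I).$$

The window of $I_0$ consists of columns $0,\dots,mh+2k-1$. Reading its letters column by column spells $Q_{k,m}$. We write $X_j$ for the object giving the $j$th letter, and define $V(j)$ to be its orbit.

This window consists of the indecomposable modules shifted by $0,\dots,m-1$, followed by the objects $\tau^{-j}P_i[m]$ with $0\le j<k$. These account for $m$ copies of the positive roots and $k$ copies of the negative simple roots. For $k=1$ this is the labelling of [T], and rigidity also has its usual meaning:

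**Proposition 2.** *For $k=1$, a set is rigid if and only if $\operatorname{Ext}^i_{\mathcal C_{1,m}}$ vanishes on it for $1\le i\le m$.*

*Proof.* Suppose $X,Y\in F_I$ and $\operatorname{Hom}(X,Y[i])\ne0$ with $i>0$. If $i>m$, then (1) gives $GY\le X$, whence $Y\in I$, a contradiction. So $i\le m$, and $\operatorname{Ext}^i_{\mathcal C_{1,m}}(X,Y)\ne0$.

Conversely, suppose $X,Y\in\mathcal F$ and $\operatorname{Hom}(X,Y[i])\ne0$ with $1\le i\le m$. Then $Y<X\le Y[i]<GY$. Both objects therefore lie in the window of $I=\{Z:Z\not\ge Y\}$, and $\iota(F_I)>1$. ∎

We return to general $k$. For a $G$-stable set $\mathcal F$ and a cut $I$, define the *defect*
$$v_I=b(F_I)^{-1}c^k.$$
Let $\ell$ be the length of $Q_{k,m}$. For $0\le j\le\ell$, put
$$I_j=I_0\cup\{X_1,\dots,X_j\},\qquad b_j=b(\mathcal F\cap\{X_1,\dots,X_j\}).$$
Let $q_j$ be the product, in order, of the letters $\sigma(X_i)$ with $i\le j$ and $X_i\notin\mathcal F$. Finally, put $v=v_{I_0}$, and for $j\ge1$ put $r_j=q_{j-1}\sigma(X_j)q_{j-1}^{-1}$.

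**Lemma 7.** (a) *Let $X$ be minimal outside $I$. Then $v_{I\cup\{X\}}$ equals $v_I$ if $X\notin\mathcal F$, and equals $T_Xv_IT_X^{-1}$ if $X\in\mathcal F$. Also $v_{GI}=c^kv_Ic^{-k}$.*

(b) *We have*
$$q_\ell=v\Delta^m,\qquad v_{I_{j-1}}=b_{j-1}\,v\,b_{j-1}^{-1},\qquad T_{X_j}=b_{j-1}\,r_j\,b_{j-1}^{-1}.$$

*Proof.* (a) Adding $X$ to $I$ replaces the minimal element $X$ of the window by a maximal element $GX$. If $X\in\mathcal F$, the braid of the lift becomes $T_{GX}\,b(F_I)\,T_X^{-1}$, and otherwise it is unchanged. The assertions follow from $T_{GX}=c^kT_Xc^{-k}$.

(b) We show by induction that $q_j=b_j^{-1}p(I_j)$. If $X_j\notin\mathcal F$, the $j$th step multiplies both sides on the right by $\sigma(X_j)$. If $X_j\in\mathcal F$, it multiplies both $b_{j-1}$ and $p(I_{j-1})$ on the left by $T_{X_j}$, so neither side changes.

This gives the formula for $T_{X_j}$. It also gives the formula for $q_\ell$, since $p(I_\ell)=p(GI_0)=c^k\Delta^m$ by Lemma 2. The remaining formula follows from (a). ∎

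*Proof of Theorem 1.* By Proposition 1, $\mathcal F$ is tilting if and only if $v_I=1$ for every $I$. By Lemma 7(a) the defects are all conjugate, so this is equivalent to $v=1$. By Lemma 7(b), that is equivalent to $q_\ell=\Delta^m$, which is the definition of a $(k,m)$-cluster. ∎

In particular, one window suffices to test whether a set is tilting.

## Combinatorics of $(k,m)$-clusters

*Proof of Theorem 2.* Apply Proposition 1 to each lift $F_I$. ∎

To count complements, we use the following consequence of Lemma 7(b) and the product rule for $\eta$:
$$\eta(v\Delta^m)=\sum_{j:\ X_j\notin\mathcal F}[\bar r_j]. \tag{3}$$

*Proof of Theorem 3.* Let $\mathcal F$ consist of $kn-1$ orbits, and let $X_j\notin\mathcal F$. This object is minimal in the window of $I_{j-1}$. Adding its orbit therefore multiplies the braid of that lift on the right by $T_{X_j}$. Hence
$$X_j\text{ is a complement}\iff v_{I_{j-1}}=T_{X_j}\iff v=r_j. \tag{4}$$

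Suppose $v$ is conjugate to a generator. By (3) and Lemma 1 with $\mathcal R=\{\bar v\}$, exactly $m+1$ of the objects $X_j\notin\mathcal F$ satisfy $\bar r_j=\bar v$. Call them *candidates*. If $\mathcal F$ has any complement, then (4) shows that $v$ is conjugate to a generator and that every complement is a candidate. This proves the upper bound.

Now suppose $\mathcal F$ is rigid. For each cut $I$, Theorem 4 and Lemma 4 provide an atom $T$ with $b(F_I)T=c^k$. So every defect $v_I$ is an atom, and in particular there are $m+1$ candidates. If $X_j$ is one of them, then $v_{I_{j-1}}$ and $T_{X_j}$ have the same image in $W$, by Lemma 7(b). They are both atoms, so they are equal by (e3). By (4), $X_j$ is a complement. ∎

The same count gives a completion result. By a *word* for an element of $B^*$ we now mean an expression as a product of atoms.

**Lemma 8.** *Let $T$ be an atom, and suppose that $w$ and $w'=TwT^{-1}$ are simple. Then conjugating each letter by $T$ is a bijection from words for $w$ to words for $w'$.*

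*Proof.* Write $T=T_Y$. Suppose first that $T$ does not left-divide $w'$. The least common right multiple of $T$ and $w'$ has greater degree than $w'$ and divides $w'T=Tw$. So it equals $Tw$, which is therefore simple. By Lemma 3, appending $Y$ to any sequence with braid $w$ gives an exceptional sequence. Mutating $Y$ to the front conjugates each of the other atoms by $T$ and leaves a sequence with braid $w'$ behind it. Mutating in the opposite direction gives the inverse map.

Suppose instead that $w'=Tu$ with $u\in B^*$. Then $Tu$ and $uT=w$ are both simple. By Lemma 3, $\operatorname{Hom}^*$ vanishes in both directions between $Y$ and the thick subcategory $\mathcal W$ generated by a sequence with braid $u$. Thus $T$ commutes with $T_X$ for every indecomposable $X\in\mathcal W$, and $w=w'$. Each term of a sequence with braid $w$ is a shift of $Y$ or lies in $\mathcal W$. So conjugation by $T$ fixes every word for $w$. ∎

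**Proposition 3.** *If every defect $v_I$ of $\mathcal F$ is simple, then $\mathcal F$ is contained in a tilting set. In particular, for $k=1$ the tilting sets are exactly the maximal rigid sets.*

*Proof.* We use induction on the degree of $v$. If $v=1$, then $\mathcal F$ is tilting. Otherwise, let $\mathcal W\ne0$ be generated by an exceptional sequence with braid $v$. Apply (3) and Lemma 1 with $\mathcal R=\{t_Y:Y\in\operatorname{ind}\mathcal W\}$. We obtain $X=X_j\notin\mathcal F$ and $Y\in\mathcal W$ with $\bar r_j=t_Y$. Put $I=I_{j-1}$.

By (e1), $T_Y$ occurs in a word for $v$. By Lemmas 7 and 8, $b_{j-1}T_Yb_{j-1}^{-1}$ is an atom occurring in a word for $v_I$. Its image in $W$ is $t_X$, so it is $T_X$. By (e1) again, some word for $v_I$ ends in $T_X$.

Add the orbit of $X$ to $\mathcal F$, and denote the new defects by $v^+_J$. For $J=I\cup\{X\}$ we have $v_J=v_I$ and $v^+_J=v_IT_X^{-1}$. So $v_J^+$ is a prefix of a word for $v_J$.

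Any two cuts containing $X$ but not $GX$ are connected by adding and removing objects outside the orbit of $X$. Each such step conjugates $v_J$ and $v^+_J$ by the same element. By Lemma 8, $v^+_J$ remains a prefix of a word for $v_J$, and so it is simple. Every cut is a translate of one of these by a power of $G$. Hence all the new defects are simple, and they have smaller degree.

If $k=1$ and $\mathcal F$ is rigid, then each $b(F_I)$ is simple by Theorem 4. Hence so is $v_I=b(F_I)^{-1}c$. ∎

Two examples explain the hypothesis in Theorem 3.

**Example 1.** Take type $A_2$, with generators $s,t$, and let $k=m=2$. Then $Q_{2,2}=(st)^5$. The positions $\{1,2,3\}$ give a rigid set, because each of its lifts contains two objects in consecutive columns. Its three complements are $4$, $7$ and $10$.

Deleting the positions $\{1,4,7\}$ leaves $tssttst$. The candidates are $3$, $5$ and $9$. Deleting $3$ or $5$ leaves $(tst)^2=\Delta^2$. Deleting $9$ leaves $tssttt$, to which no braid relation applies, so this word is not $\Delta^2$. Thus $\{1,4,7\}$ is contained in a $(2,2)$-cluster but has only two complements. It is not rigid: the corresponding objects are $P,P[1],P[2]$, with $P$ simple projective, and their index is $\lambda(s^3)=3$.

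**Example 2.** Take type $A_4$ and $m=2$, and consider the word
$$\beta=(\sigma_2^2\,\sigma_1\,\sigma_2^2\,\sigma_3\sigma_4)^3.$$
Put $L=\sigma_2\sigma_1^2\sigma_2$. Then $\sigma_2^2\sigma_1\sigma_2^2=L\sigma_1$, and $\sigma_1$ commutes with $L$, $\sigma_3$ and $\sigma_4$. The full twist on four strands is $(\sigma_1^2\sigma_2\sigma_3)^3$. Doubling its first strand gives $(L\sigma_3\sigma_4)^3=\sigma_1^{-2}\Delta^2$. Therefore $\beta=\sigma_1\Delta^2$.

For large $k$, embed $\beta$ as a subword of $Q_{k,2}$, and let $F$ consist of the objects in the other $kn-1$ positions. By Lemma 7, $b(F)=c^{k-1}(c\sigma_1^{-1})$. So $F$ is $k$-presilting by Theorem 4.

The candidates are the three letters $\sigma_1$. Deleting any of them creates a factor $\sigma_2^4$, whereas in a positive word for $\Delta^2$ every pair of strands crosses exactly twice. So $F$ has no complement at all.

Finally, Theorem 1 also describes the $(k,m)$-clusters of the non-crystallographic types. The Artin monoids of types $H_3$, $H_4$ and $I_2(h)$ embed in those of types $D_6$, $E_8$ and $A_{h-1}$, with each generator going to a product of commuting generators [Cr]. These embeddings send $c_\pm$ to $c_\pm$, and the Coxeter numbers agree. They therefore send $Q_{k,m}$ to $Q_{k,m}$, up to commutations, and $\Delta$ to $\Delta$. It follows that a set of positions is a $(k,m)$-cluster exactly when the positions lying over it give a tilting set in the corresponding simply laced type.

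## References

[B] D. Bessis, *The dual braid monoid*, Ann. Sci. École Norm. Sup. 36 (2003).

[BM+] A. Buan, R. Marsh, M. Reineke, I. Reiten and G. Todorov, *Tilting theory and cluster combinatorics*, Adv. Math. 204 (2006).

[BRT] A. Buan, I. Reiten and H. Thomas, *From $m$-clusters to $m$-noncrossing partitions via exceptional sequences*, Math. Z. 271 (2012).

[CLS] C. Ceballos, J.-P. Labbé and C. Stump, *Subword complexes, cluster complexes, and generalized multi-associahedra*, J. Algebraic Combin. 39 (2014).

[CB] W. Crawley-Boevey, *Exceptional sequences of representations of quivers*, CMS Conf. Proc. 14 (1993).

[Cr] J. Crisp, *Injective maps between Artin groups*, in Geometric Group Theory Down Under, de Gruyter, 1999.

[DR] V. Dlab and C. M. Ringel, *Indecomposable representations of graphs and algebras*, Mem. Amer. Math. Soc. 173 (1976).

[FR] S. Fomin and N. Reading, *Generalized cluster complexes and Coxeter combinatorics*, Int. Math. Res. Not. (2005), no. 44.

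[FZ] S. Fomin and A. Zelevinsky, *$Y$-systems and generalized associahedra*, Ann. of Math. 158 (2003).

[H] D. Happel, *Triangulated Categories in the Representation Theory of Finite Dimensional Algebras*, Cambridge University Press, 1988.

[HK] A. Hubery and H. Krause, *A categorification of non-crossing partitions*, J. Eur. Math. Soc. 18 (2016).

[IS] K. Igusa and R. Schiffler, *Exceptional sequences and clusters*, J. Algebra 323 (2010).

[K] B. Keller, *On triangulated orbit categories*, Doc. Math. 10 (2005).

[LQ] A. Licata and H. Queffelec, *Braid groups of type ADE, Garside monoids, and the categorified root lattice*, Ann. Sci. École Norm. Sup. 54 (2021).

[R] C. M. Ringel, *The braid group action on the set of exceptional sequences of a hereditary Artin algebra*, Contemp. Math. 171 (1994).

[S] P. Seidel, *Vanishing cycles and mutation*, in European Congress of Mathematics (Barcelona, 2000), Vol. II, Birkhäuser, 2001.

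[STW] C. Stump, H. Thomas and N. Williams, *Cataland: Why the Fuss?*, arXiv:1503.00710.

[T] H. Thomas, *Defining an $m$-cluster category*, J. Algebra 318 (2007).

[W] A. Wrålsen, *Rigid objects in higher cluster categories*, J. Algebra 321 (2009).

[ZZ] Y. Zhou and B. Zhu, *Cluster combinatorics of $d$-cluster categories*, J. Algebra 321 (2009).

[Z] B. Zhu, *Generalized cluster complexes via quiver representations*, J. Algebraic Combin. 27 (2008).
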